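\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newenvironment{rem}{\par\medskip\refstepcounter{theo}\noindent\textbf{Remark \thetheo\ }}{\hfill$\square$\par\medskip}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1}\par\smallskip\noindent}{\hfill$\blacksquare$\par\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Strong stationary times for general Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the Markov processes on Polish spaces that admit a strong stationary time from every initial distribution. For absolutely continuous transition kernels, the condition is the uniform ergodicity of the time-reversed process. For elliptic diffusions in any dimension it is the boundedness of a mean hitting time, and on the line it reduces to Miclo's integral test. The times can always be taken sharp, and for an elliptic diffusion started from a point they require no extra randomness. For reversible processes we also prove Miclo's conjecture that a finite trace of the Green operator is sufficient. There is then a strong stationary time distributed as a sum of independent exponential variables whose rates are the eigenvalues, and on the line this law is exactly the worst-case separation profile. Finally we describe initial laws from which the Ornstein-Uhlenbeck process has a strong stationary time.
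\end{abstract}

\section{Introduction}

Stopping a Markov process $X$ at a strong stationary time $\tau$ produces an exact sample $X_\tau$ of the invariant probability $\mu$, independent of the time $\tau$ spent to obtain it. For finite chains, Aldous and Diaconis \cite{AD} showed that optimal times of this kind exist, and Diaconis and Fill \cite{DF} built them from dual processes. On an infinite state space there may be none. Miclo \cite[Theorem 1]{Mi} settled the case of a positive recurrent diffusion on $\RR$ with smooth coefficients. If its generator is written $\frac{d}{d\mu}\frac{d}{ds}$, where $s$ is the scale function, then every initial distribution admits a strong stationary time if and only if
\begin{equation}\label{miclo}
\int_\RR |s|\,d\mu\ <\ +\infty .
\end{equation}
He left the multidimensional case open, and he conjectured that a finite trace of the centered Green operator is always sufficient \cite[Remark 3]{Mi}.

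Copros \cite{Co} obtained the analogue of \eqref{miclo} for reversible walks on graphs made of a finite core and finitely many rays. Duality for one-dimensional diffusions was also developed by Fill and Lyzinski \cite{FL}. In higher dimension, set-valued duals were constructed by Arnaudon, Coulibaly-Pasquier and Miclo \cite{ACM}, and they give sharp times on very symmetric compact manifolds, see for instance \cite{BCP}. All these works require a dual process adapted to the geometry. We dispense with the dual, and obtain a criterion with no restriction on dimension, geometry or reversibility.

\medskip
Let $X$ be a conservative Markov process with c\`adl\`ag paths in a Polish space $E$, with Borel transition kernels $(P_t)_{t\geq0}$ and an invariant probability $\mu$ which is not a Dirac mass. We realize $X$ on its path space, set $\cF_t:=\sigma(X_r:r\leq t)$, and assume the strong Markov property relative to $(\cF_{t+})_{t\geq 0}$. For a finite measure $\rho$, write $\PP_\rho:=\int\PP_x\,\rho(dx)$.

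Stopping times may refer to any filtration, on an enlarged probability space, in which $X$ remains strong Markov. A stopping time $\tau$ is \emph{natural} if $\{\tau<t\}\in\cF_t$ for all $t$, so that it uses no extra randomness. It is a \emph{strong stationary time} if it is a.s.\ finite and $X_\tau$ has law $\mu$ and is independent of $\tau$. For an initial distribution $\nu$, put
\[
\alpha_\nu(t)\ :=\ \max\{c\geq0:\ \nu P_t\geq c\mu\},
\]
and $\alpha_x:=\alpha_{\delta_x}$. Thus $1-\alpha_\nu(t)$ is the separation discrepancy $\fs(\nu P_t,\mu)$. A strong stationary time is \emph{sharp} if its distribution function is $\alpha_\nu$.

Let $\widehat P_t$ be the adjoint of $P_t$ with respect to $\mu$, so that $(f\mu)P_t=(\widehat P_tf)\mu$. Identify $\mu$ with the operator $f\mapsto\mu[f]\un$, and set
\[
\delta(t)\ :=\ \|\widehat P_t-\mu\|_{\LL^\infty(\mu)\to\LL^\infty(\mu)}\ =\ \|P_t-\mu\|_{\LL^1(\mu)\to\LL^1(\mu)} .
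\]
We will refer to two conditions:
\begin{itemize}
\item[(U)] $\lim_{t\to+\infty}\delta(t)=0$, that is, the time reversal of $X$ is uniformly ergodic, up to $\mu$-null sets;
\item[(AC)] $P_t(x,\cdot)\ll\mu$ for all $t>0$ and $x\in E$.
\end{itemize}

\begin{theo}\label{main}
\begin{itemize}
\item[(i)] If (U) holds, then $\nu$ admits a strong stationary time if and only if the mass of the $\mu$-singular part of $\nu P_t$ tends to $0$ as $t\to+\infty$.
\item[(ii)] If (U) fails, then $\alpha_x\equiv0$ for $\mu$-almost every $x$, and there is no strong stationary time from such a point.
\end{itemize}
In particular, under (AC), every initial distribution admits a strong stationary time if and only if (U) holds.
\end{theo}

The proof rests on a description of all the possible laws of such times.

\begin{theo}\label{laws}
Let $G$ be the distribution function of a probability on $[0,+\infty)$. There is a strong stationary time from $\nu$ with distribution function $G$ if and only if $G\leq\alpha_\nu$. In particular, if $\nu$ admits a strong stationary time, it admits a sharp one.

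If moreover (AC) holds, $\mu$ has no atom and $G(0)=0$, the time can be chosen natural.
\end{theo}

The existence of sharp times was known for finite chains \cite{AD} and for countable chains in continuous time (Fill \cite{F91}). Stopping rules for discrete-time chains on general spaces are studied in \cite{ALW}. Under the assumptions of the second part, we may take $G=\alpha_\nu\un_{[\epsilon,+\infty)}$ with $\epsilon>0$, so extra randomness is never needed for existence. It is not needed for sharpness either when $\alpha_\nu(0)=0$, for instance when $\nu$ is a Dirac mass.

\medskip
For diffusions the criterion becomes concrete. Let $M$ be a connected smooth manifold without boundary, and $L$ an elliptic diffusion generator on $M$ with smooth coefficients. Assume that the associated process $X$ does not explode and has an invariant probability $\mu$. Let $\widehat X$ be the diffusion generated by the formal adjoint of $L$ in $\LL^2(\mu)$. Fix a compact set $K$ with non-empty interior, let $\widehat T_K$ be its hitting time by $\widehat X$, and put
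\[
J\ :=\ \sup_{y\in M}\EE_y[\widehat T_K].
\]

\begin{theo}\label{manifold}
If $J<+\infty$, every initial distribution admits a sharp strong stationary time, which can be chosen natural when $X$ starts from a point. If $J=+\infty$, then $\alpha_\nu\equiv0$ for every compactly supported $\nu$, so no such $\nu$ admits a strong stationary time.
\end{theo}

On $\RR$ we have $\widehat X=X$ in law, and $J<+\infty$ is exactly \eqref{miclo}. So Theorem \ref{manifold} contains Miclo's theorem and strengthens both of its implications. For $L=\Delta-\nabla V\cdot\nabla$ on $\RR^d$, with $V(x)=|x|^\beta$ outside a ball, the radial part shows that $J<+\infty$ if and only if $\beta>2$, in every dimension. The reversal cannot be omitted: uniform ergodicity of $X$ itself is neither necessary nor sufficient, already in dimension two (Remark \ref{example}).

\medskip
We come to the conjecture on the trace. Assume that $\mu$ is reversible and that $\LL^2(\mu)$ has an orthonormal basis $\un,\phi_1,\phi_2,\dots$, finite or not, with $P_t\phi_n=e^{-\lambda_nt}\phi_n$ and $0<\lambda_1\leq\lambda_2\leq\cdots$. Set
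\[
\Theta\ :=\ \sum_n\frac1{\lambda_n},\qquad S\ :=\ \sum_n\frac{\xi_n}{\lambda_n},
\]
where the $\xi_n$ are independent exponential variables of mean $1$. The number $\Theta=\EE[S]$ is the trace of the centered Green operator.

\begin{theo}\label{trace}
If $\Theta<+\infty$, then (U) holds. Moreover, every $\nu$ such that $\nu P_t\ll\mu$ for all $t>0$ admits a strong stationary time distributed as $S$. Under (AC) this covers all initial distributions.
\end{theo}

Some assumption relating $\nu$ to $\mu$ is unavoidable, since the spectrum ignores $\mu$-null sets. Theorem \ref{main}(i) gives the exact one for existence.

Theorem \ref{trace} cannot be improved. Consider any regular recurrent diffusion on $\RR$ with generator $\frac d{d\mu}\frac d{ds}$, where the speed measure $\mu$ is a probability. No smoothness is assumed. Put
\[
F(z):=\mu((-\infty,z]),\qquad I_*:=\int_\RR F(1-F)\,ds .
\]
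By Fubini's theorem, $I_*<+\infty$ is equivalent to \eqref{miclo}.

\begin{cor}\label{line}
If $I_*<+\infty$, then $\Theta=I_*$, every initial distribution admits a strong stationary time distributed as $S$, and
\[
\forall\ t>0,\qquad\sup_{x\in\RR}\fs(P_t(x,\cdot),\mu)\ =\ \PP[S>t].
\]
If $I_*=+\infty$, no compactly supported distribution admits a strong stationary time.
\end{cor}

This includes the extension to general diffusions anticipated in \cite[Remark 2]{Mi}. The equality $\Theta=I_*$ is a form of the eigentime identity of Cheng and Mao \cite{CM}. The law of $S$ was known to be that of the sharp time for birth and death chains started from an endpoint \cite{DF,F09}, and for reflected diffusions on a segment started from an endpoint (Cheng and Mao, see \cite[Remark 3]{Mi}).

\medskip
Sections \ref{S2} and \ref{S3} prove the two parts of Theorem \ref{laws}. Theorems \ref{main} and \ref{manifold} are deduced in Section \ref{S4}. Section \ref{S5} contains the proofs of Theorem \ref{trace} and Corollary \ref{line}. The last section treats the Ornstein-Uhlenbeck process, for which (U) fails and the answer depends on the initial law.

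\section{Construction of sharp times}\label{S2}

Here we prove the first part of Theorem \ref{laws}. Its necessity half is classical.

\begin{lem}\label{easy}
The function $\alpha_\nu$ is non-decreasing and right-continuous. The distribution function $G$ of any strong stationary time from $\nu$ satisfies $G\leq\alpha_\nu$.
\end{lem}
\begin{pf}
Monotonicity comes from the invariance of $\mu$. For $r>t$ and $f\geq0$ bounded and continuous, we have $\nu P_r[f]\geq\alpha_\nu(t+)\mu[f]$. Letting $r\downarrow t$ and using the right-continuity of the paths gives $\alpha_\nu(t)\geq\alpha_\nu(t+)$. Finally, for $f\geq0$, the strong Markov property yields
\[
\nu P_t[f]\ \geq\ \EE_\nu\big[\un_{\{\tau\leq t\}}P_{t-\tau}f(X_\tau)\big]\ =\ G(t)\mu[f].
\]
\end{pf}

Call \emph{rule} a $[0,+\infty]$-valued function $\sigma(\omega,u)$ of a path $\omega$ and a number $u\in[0,1]$ such that $\{\sigma<t\}\in\cF_t\otimes\mathcal B([0,1])$ for all $t$. If $U$ is uniform and independent of $X$, then $\sigma(X,U)$ is a stopping time. Probabilities involving a rule are computed under $\PP_\rho\otimes\Leb$.

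The next result applies the discrete construction of \cite{AD} on finer and finer grids. We pass to the limit by weak compactness, in the manner of Baxter and Chacon \cite{BC}.

\begin{pro}\label{embed}
Let $\rho$ be a finite measure and $G:\RR_+\to\RR_+$ a non-decreasing right-continuous function with $\rho P_t\geq G(t)\mu$ for all $t\geq0$. Extend $G$ by $0$ on $(-\infty,0)$. There is a rule $\sigma$ such that
\begin{equation}\label{stopped}
\forall\ 0<t\leq t',\qquad\PP_\rho[\sigma<t,\ X_{t'}\in\cdot\,]\ =\ G(t-)\mu,
\end{equation}
and such that the law of $(\sigma,X_\sigma)$, restricted to $\{\sigma<+\infty\}$, is $dG\otimes\mu$.
\end{pro}
\begin{pf}
Fix $n$ and let $r_j:=j2^{-n}$. We construct $\cF_{r_j}$-measurable variables $A^n_{r_j}\in[0,1]$, non-decreasing in $j\geq0$, such that for $r=r_j$ and all bounded measurable $f$,
\begin{equation}\label{A}
\EE_\rho[A^n_rf(X_r)]\ =\ G(r)\mu[f].
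\end{equation}
Start from $A^n_{r_{-1}}:=0$ and suppose that $A^n_{r_{j-1}}$ is constructed. By the Markov property and the invariance of $\mu$,
\[
\EE_\rho\big[(1-A^n_{r_{j-1}})\un_{\{X_{r_j}\in\,\cdot\,\}}\big]\ =\ \rho P_{r_j}-G(r_{j-1})\mu\ \geq\ (G(r_j)-G(r_{j-1}))\mu .
\]
Let $q_j:E\to[0,1]$ be a density of the last measure with respect to the first. Then
\[
A^n_{r_j}\ :=\ A^n_{r_{j-1}}+(1-A^n_{r_{j-1}})q_j(X_{r_j})
\]
satisfies \eqref{A}.

Along a diagonal subsequence, $A^n_r$ converges weakly in $\LL^2(\cF_r,\PP_\rho)$ for every dyadic $r\geq0$. The limits $A_r$ satisfy \eqref{A}, and $0\leq A_r\leq A_{r'}\leq1$ a.s.\ for $r\leq r'$. After truncating them to $[0,1]$ and taking running suprema, these inequalities hold everywhere and $A_r$ is still $\cF_r$-measurable. Define
\[
\sigma(\omega,u)\ :=\ \inf\{r\geq0\text{ dyadic}:\ A_r(\omega)>u\}.
\]
Since $\{\sigma<t\}=\bigcup_{r<t}\{A_r>u\}$, this is a rule. For $t'\geq t>0$,
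\[
\EE_\rho[\un_{\{\sigma<t\}}f(X_{t'})]\ =\ \lim_{r\uparrow t}\EE_\rho[A_rP_{t'-r}f(X_r)]\ =\ G(t-)\mu[f],
\]
which is \eqref{stopped}. In particular the law of $\sigma$ on $[0,+\infty)$ is $dG$.

Let $\sigma^n:=r_j$ on $\{r_{j-1}\leq\sigma<r_j\}$, for $j\geq1$. Subtracting two instances of \eqref{stopped} with $t'=r_j$ gives
\[
\PP_\rho[\sigma^n=r_j,\ X_{r_j}\in\cdot\,]\ =\ \PP_\rho[\sigma^n=r_j]\,\mu .
\]
Hence, for bounded continuous $f$ and $g$,
\[
\EE_\rho[\un_{\{\sigma<\infty\}}g(\sigma^n)f(X_{\sigma^n})]\ =\ \EE_\rho[\un_{\{\sigma<\infty\}}g(\sigma^n)]\,\mu[f].
\]
Since $\sigma^n\downarrow\sigma$ and the paths are right-continuous, letting $n\to\infty$ ends the proof.
\end{pf}

Taking $\rho=\nu$ proves the first part of Theorem \ref{laws}. With Lemma \ref{easy}, we get
\begin{equation}\label{iff}
\nu\text{ admits a strong stationary time}\quad\Longleftrightarrow\quad\lim_{t\to+\infty}\alpha_\nu(t)=1 .
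\end{equation}

\section{Removal of the extra randomness}\label{S3}

We now assume (AC), that $\mu$ has no atom, that $G\leq\alpha_\nu$ and that $G(0)=0$, and we build a natural time.

Reading a uniform variable off an initial piece of the path is a familiar device in Skorokhod embedding, see for instance \cite{BNS}. Here no initial piece is available, since a sharp time may have to stop arbitrarily early. We therefore cut time into blocks accumulating at $0$, and let each block supply the uniform variable used in the next one.

Choose an increasing sequence $(t_k)_{k\in\mathbb Z}$ of continuity points of $G$, with limits $0$ and $+\infty$, such that $\sum_{k\leq0}G(t_k)<+\infty$. Put
\[
d_k:=t_{k+1}-t_k,\qquad\rho_k:=\nu P_{t_k}-G(t_k)\mu,\qquad G_k(r):=G(t_k+r)-G(t_k).
\]
Then $\rho_kP_r\geq G_k(r)\mu$ for $r\geq0$. Let $\sigma_k$ be the rule that Proposition \ref{embed} associates with $(\rho_k,G_k)$. Let $\pi_k$ be the law of $(X_0,X_{d_k})$ under $\PP_{\rho_k}\otimes\Leb$ restricted to $\{\sigma_k\geq d_k\}$.

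\begin{lem}\label{seed}
There is a Borel map $\Phi_k:E^2\to[0,1]$ such that the image of $\pi_k$ under $(x,y)\mapsto(y,\Phi_k(x,y))$ is $\rho_{k+1}\otimes\Leb$.
\end{lem}
\begin{pf}
By \eqref{stopped}, the second marginal of $\pi_k$ is $\rho_kP_{d_k}-G_k(d_k)\mu=\rho_{k+1}$. Since $\rho_k\leq\nu P_{t_k}$, the measure $\pi_k$ is dominated by the law of $(X_{t_k},X_{t_{k+1}})$ under $\PP_\nu$. So $\pi_k\ll\mu\otimes\mu$ by (AC), and under $\pi_k$ the conditional law of $x$ given $y$ has no atom. Identify $E$ with a Borel subset of $\RR$, and take for $\Phi_k(\cdot,y)$ the distribution function of this conditional law.
\end{pf}

Define the following functions of the path alone:
\[
U_k:=\Phi_{k-1}(X_{t_{k-1}},X_{t_k}),\qquad\varsigma_k:=\sigma_k(X_{t_k+\,\cdot},U_k),\qquad D_k:=\{\varsigma_k<d_k\},
\]
and, with $\inf\emptyset=+\infty$,
\[
\tau_n:=\inf\{t_k+\varsigma_k:\ k\geq n,\ D_k\text{ occurs}\},\qquad\tau:=\inf_{n\in\mathbb Z}\tau_n .
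\]

\begin{pro}
The time $\tau$ is natural, and $(\tau,X_\tau)$ has law $dG\otimes\mu$ under $\PP_\nu$.
\end{pro}
\begin{pf}
The variable $U_k$ is $\cF_{t_k}$-measurable, so
\[
\{\tau<t\}\ =\ \bigcup_{k:\,t_k<t}\{\varsigma_k<d_k\wedge(t-t_k)\}\ \in\ \cF_t .
\]

Call \emph{$k$-weight} an $\cF_{t_k}$-measurable variable $H\in[0,1]$ such that $(X_{t_k},U_k)$ has law $\rho_k\otimes\Leb$ under the measure $H\cdot\PP_\nu$. Its mean is $1-G(t_k)$. By the Markov property, $(X_{t_k+\,\cdot},U_k)$ then has law $\PP_{\rho_k}\otimes\Leb$ under $H\cdot\PP_\nu$. This has two consequences:
\begin{itemize}
\item[(a)] under $H\un_{D_k}\cdot\PP_\nu$, the pair $(t_k+\varsigma_k,X_{t_k+\varsigma_k})$ has law $\un_{[t_k,t_{k+1})}dG\otimes\mu$;
\item[(b)] under $H\un_{D_k^c}\cdot\PP_\nu$, the pair $(X_{t_k},X_{t_{k+1}})$ has law $\pi_k$, so $H\un_{D_k^c}$ is a $(k+1)$-weight by Lemma \ref{seed}.
\end{itemize}

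For every $n$ there is an $n$-weight $H_n$. Indeed, take the density of $\pi_{n-1}$ with respect to the law of $(X_{t_{n-1}},X_{t_n})$, which is at most $1$, and evaluate it at this pair.

Starting from $H_n$ and iterating (a) and (b), we find that $(\tau_n,X_{\tau_n})$ has law $\un_{[t_n,+\infty)}dG\otimes\mu$ under $H_n\cdot\PP_\nu$. Since $\EE_\nu[1-H_n]=G(t_n)$, its law under $\PP_\nu$ converges in total variation to $dG\otimes\mu$ as $n\to-\infty$.

It remains to compare $\tau_n$ with $\tau$. By (a),
\[
\PP_\nu[D_k]\ \leq\ \EE_\nu[1-H_k]+\EE_\nu[H_k\un_{D_k}]\ =\ G(t_{k+1}).
\]
Therefore $\PP_\nu[\tau\neq\tau_n]\leq\sum_{k<n}G(t_{k+1})$, which tends to $0$ as $n\to-\infty$.
\end{pf}

This completes the proof of Theorem \ref{laws}.

\section{Time reversal}\label{S4}

By \eqref{iff}, existence is now a question about the semi-group. A lower bound $P_t(x,\cdot)\geq c\mu$ for $x$ in a set of positive measure is Doeblin's condition for the reversed process, and Doeblin's argument takes the following form.

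\begin{lem}\label{doeblin}
Suppose that there are $t,c>0$ and a Borel set $B$ with $\mu(B)>0$ such that $P_tf\geq c\mu[f]\un_B$ a.e.\ for all non-negative $f\in\LL^1(\mu)$. Then (U) holds.
\end{lem}
\begin{pf}
If $\mu[f]=0$, the functions $P_tf_+$ and $P_tf_-$ both dominate $\frac c2\|f\|_1\un_B$. Subtracting this function from each of them gives $\|P_tf\|_1\leq(1-c\mu(B))\|f\|_1$. Hence $\delta(nt)\leq2(1-c\mu(B))^n$, and $\delta$ is non-increasing.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
(i) The singular part of $\nu P_t$ has mass at most $1-\alpha_\nu(t)$, so the condition is necessary by \eqref{iff}. Conversely, assume it and fix $\epsilon>0$. There are $r\geq0$ and a bounded $f\geq0$ with $\nu P_r\geq f\mu$ and $\mu[f]\geq1-\epsilon$. Then
\[
\nu P_{r+t}\ \geq\ (\widehat P_tf)\mu\ \geq\ \big(1-\epsilon-\delta(t)\|f\|_\infty\big)\mu .
\]
So $\alpha_\nu(t)\to1$, and \eqref{iff} applies.

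(ii) The map $x\mapsto\alpha_x(t)$ is Borel. Indeed, $\alpha_x(t)$ is the infimum of $P_t(x,B)/\mu(B)$ over the sets $B$ of positive measure in a countable generating algebra. Suppose that $\{x:\alpha_x\not\equiv0\}$ has positive measure. Then so has $B:=\{x:\alpha_x(n)\geq1/n\}$ for some integer $n$, and Lemma \ref{doeblin} gives (U).
\end{pf}

For Theorem \ref{manifold} we use the following standard facts on elliptic diffusions (see \cite{Pi} and \cite[Section 7.1]{Ev}).
\begin{itemize}
\item The measure $\mu$ has a smooth positive density, and $P_t(x,dy)=p_t(x,y)\mu(dy)$ with $p$ smooth and positive on $(0,+\infty)\times M^2$. The function $(t,x)\mapsto p_t(x,y)$ solves $\partial_tu=Lu$.
\item The process $\widehat X$ does not explode, and its kernels are $\widehat P_t(y,dx)=p_t(x,y)\mu(dx)$.
\item (Parabolic Harnack inequality, chained through finitely many charts.) For $K'$ compact and $t>0$, there is $C$ such that $\max_{K'}u(t,\cdot)\leq C\min_{K'}u(t+1,\cdot)$ for every non-negative solution $u$ on $(0,+\infty)\times M$.
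\end{itemize}
The link between uniform ergodicity and bounded mean hitting times is also classical, see for instance \cite{Mao}. We include the few lines that we need.

\begin{pf}[Proof of Theorem \ref{manifold}]
Assume $J<+\infty$. Let $t:=2J+1$ and
\[
c\ :=\ \min\{p_r(x,z):\ x,z\in K,\ 1\leq r\leq t\}\ >\ 0 .
\]
From any point $y$, the process $\widehat X$ hits $K$ by time $2J$ with probability at least $1/2$. The strong Markov property gives $\widehat P_t(y,\cdot)\geq\frac c2\un_K\mu$. By duality, $P_tf\geq\frac c2\mu[f]\un_K$ a.e.\ for $f\geq0$, so (U) holds by Lemma \ref{doeblin}. Since (AC) holds and $\mu$ has no atom, Theorems \ref{main} and \ref{laws} give the first assertion.

Conversely, let $\nu$ have compact support, and suppose that $c:=\alpha_\nu(t)>0$ for some $t>0$. Then $\int p_t(x,y)\,\nu(dx)\geq c$ for a.e.\ $y$. Apply the Harnack inequality on $K':=K\cup\mathrm{supp}(\nu)$ to $(r,x)\mapsto p_r(x,y)$. We obtain $p_{t+1}(x,y)\geq c/C$ for all $x\in K$ and a.e.\ $y$, hence for all $y$ by continuity. Thus $\widehat P_{t+1}(y,K)\geq c\mu(K)/C$ for all $y$. The Markov property at the multiples of $t+1$ gives $J\leq(t+1)C/(c\mu(K))<+\infty$.
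\end{pf}

\begin{rem}\label{example}
Here is a uniformly ergodic diffusion with no strong stationary time from any point. On $\RR\times\mathbb T$, where $\mathbb T$ is the circle, let $X=(Y,\theta)$ have generator
\[
L\ :=\ \partial_y^2+\partial_\theta^2-\chi(\theta)y^3\partial_y ,
\]
where $\chi\geq0$ is smooth, equal to $1$ on one open arc and to $0$ on another.

Given the path of $\theta$, the conditional second moment $m(t)$ of $Y_t$ satisfies $m'\leq2-2\chi(\theta_t)m^2$. On the event that $\chi(\theta_t)=1$ for all $t\in[1,2]$, this forces $m(2)\leq2$. The probability of this event is bounded below uniformly in the starting point. So $X$ reaches $\{|y|\leq2\}$ in bounded mean time. As in the proof above, it satisfies Doeblin's condition. It therefore has an invariant probability $\mu$ and is uniformly ergodic.

Since $L\cosh(\lambda y)\leq\lambda^2\cosh(\lambda y)$, the variable $Y_t$ has all exponential moments when $X$ starts from a point. On the other hand, under $\PP_\mu$ the coordinate $\theta$ stays in the arc where $\chi=0$ up to time $t$ with probability at least $ce^{-\kappa t}$, for some $c,\kappa>0$. During this time $Y$ has no drift. Hence
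\[
\mu[\cosh(\lambda y)]\ =\ \EE_\mu[\cosh(\lambda Y_t)]\ \geq\ ce^{(\lambda^2-\kappa)t}\qquad\text{for all }t,
\]
and the left-hand side is infinite when $\lambda^2>\kappa$. So $P_t(x,\cdot)$ never dominates a positive multiple of $\mu$.

By Theorem \ref{manifold}, the reversal $\widehat X$ has strong stationary times from all initial laws. By Theorem \ref{main} applied to $X$, it is not uniformly ergodic.
\end{rem}

\section{Trace of the Green operator}\label{S5}

Our goal is the following lower bound on the heat kernel, from which Theorem \ref{trace} will follow at once.

\begin{pro}\label{kernel}
If $\Theta<+\infty$, then for every $t>0$ and $\mu\otimes\mu$-almost every $(x,y)$,
\[
1+\sum_ne^{-\lambda_nt}\phi_n(x)\phi_n(y)\ \geq\ \PP[S\leq t].
\]
\end{pro}

On a finite set, this is a consequence of a theorem of Micchelli and Willoughby \cite[Theorem 3.2]{MW}: \emph{if a symmetric matrix $B$ has non-negative entries and eigenvalues $b_1\leq b_2\leq\cdots$, then each product $(B-b_1I)\cdots(B-b_jI)$ has non-negative entries.} The deduction below follows Fill \cite{F09} and Miclo \cite{Mi10}.

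\begin{lem}\label{finite}
Let $L_0$ be a Markov generator on $N+1$ points, reversible for a positive probability $w$. Suppose that $-L_0$ has eigenvalues $0<\beta_1\leq\cdots\leq\beta_N$, besides a simple eigenvalue $0$. Then
\[
e^{tL_0}(z,z')\ \geq\ w(z')\,\PP\Big[\sum_i\xi_i/\beta_i\leq t\Big].
\]
\end{lem}
\begin{pf}
Let $Q_j:=\prod_{i>j}(I+L_0/\beta_i)$ for $0\leq j\leq N$. These matrices have non-negative entries, by the quoted theorem applied to $cI+W^{1/2}L_0W^{-1/2}$, with $W:=\mathrm{diag}(w)$ and $c$ large. Furthermore $Q_N=I$, $Q_0(z,z')=w(z')$, $Q_0L_0=0$, and $Q_jL_0=\beta_j(Q_{j-1}-Q_j)$ for $j\geq1$.

Let $Z$ start from $N$ and jump from $j$ to $j-1$ at rate $\beta_j$, until it reaches $0$. Then $e^{tL_0}=\sum_j\PP[Z_t=j]Q_j$, because both sides solve the same linear differential equation and equal $I$ at $t=0$. Keep only the term $j=0$.
\end{pf}

To pass to the general case, we need finite chains that approximate both the kernel and the whole sum $S$. We obtain them by embedding $E$ into a Hilbert space and taking traces of the Dirichlet form on finite sets, as in the theory of resistance forms \cite{Ki}. Define
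\[
\Psi(x)\ :=\ \big(\phi_n(x)/\sqrt{\lambda_n}\big)_n .
\]
Since $\int\|\Psi\|^2d\mu=\Theta$, the map $\Psi$ takes values in $\ell^2$ almost everywhere. Its law under $\mu$ is centered, with covariance operator $C:=\mathrm{diag}(1/\lambda_n)$. Let $\Sigma\subset\ell^2$ be the topological support of this law. An \emph{affine function} with slope $h\in\ell^2$ is a function $c+\langle h,\cdot\rangle$ on $\ell^2$.

\begin{lem}\label{contraction}
Let $f$ be affine with slope $h$, and let $g:\RR\to\RR$ be $1$-Lipschitz. Then $g\circ f$ coincides on $\Sigma$ with an affine function whose slope has norm at most $\|h\|$.
\end{lem}
\begin{pf}
For $u\in\LL^2(\mu)$, the Dirichlet form is
\[
\cE(u)\ :=\ \sum_n\lambda_n\mu[u\phi_n]^2\ =\ \lim_{t\to0_+}\frac1{2t}\EE_\mu[(u(X_t)-u(X_0))^2].
\]
By the first expression, the functions with $\cE(u)<+\infty$ are exactly the $u=f\circ\Psi$ with $f$ affine, and then $\cE(u)$ is the squared norm of the slope. By the second, $\cE(g\circ u)\leq\cE(u)$. So $g\circ f\circ\Psi=\tilde f\circ\Psi$ a.e., for an affine $\tilde f$ whose slope has norm at most $\|h\|$. The functions $g\circ f$ and $\tilde f$ are continuous, so they agree on all of $\Sigma$.
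\end{pf}

For $t>0$, let $\psi_t(c):=c^{-1}e^{-t/c}$ for $c>0$, and $\psi_t(0):=0$. This function is continuous on $\RR_+$.

\begin{lem}\label{subset}
Let $w$ be a probability with finite support $V\subset\Sigma$. Denote by $\bar z$ its mean, by $C_w$ its covariance operator, and by $c_1\geq c_2\geq\cdots$ the eigenvalues of $C_w$. Then
\[
\forall\ z,z'\in V,\qquad1+\langle z-\bar z,\psi_t(C_w)(z'-\bar z)\rangle\ \geq\ \PP\Big[\sum_ic_i\xi_i\leq t\Big].
\]
\end{lem}
\begin{pf}
Some affine function is injective on $V$. Composing it with Lipschitz functions and using Lemma \ref{contraction}, we see that every $v\in\RR^V$ is the restriction of an affine function. Let $\mathcal H$ be the span of $V-\bar z$. Then
\[
v\ =\ w[v]+\langle h_v,\cdot-\bar z\rangle\quad\text{on }V
\]
for a unique $h_v\in\mathcal H$, and $h_v$ has the least norm among the slopes of the affine extensions of $v$.

Put $\cE_V(v,v'):=\langle h_v,h_{v'}\rangle$. The kernel of this form consists of the constants. Lemma \ref{contraction} gives $\cE_V(|v|,|v|)\leq\cE_V(v,v)$. With $v=\un_z-\un_{z'}$ and $z\neq z'$, this reads $\cE_V(\un_z,\un_{z'})\leq0$. Hence
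\[
L_0(z,z')\ :=\ -\cE_V(\un_z,\un_{z'})/w(z)
\]
is a Markov generator, reversible for $w$, with Dirichlet form $\cE_V$.

The range of $C_w$ is $\mathcal H$. Let $(e_i)$ be an orthonormal basis of $\mathcal H$ with $C_we_i=c_ie_i$, and set $v_i:=c_i^{-1/2}\langle e_i,\cdot-\bar z\rangle$. Together with $\un$, the $v_i$ form an orthonormal basis of $\LL^2(w)$, and $\cE_V(v_i,v_j)=\delta_{ij}/c_i$. So $L_0v_i=-v_i/c_i$, and
\[
\frac{e^{tL_0}(z,z')}{w(z')}\ =\ 1+\sum_ie^{-t/c_i}v_i(z)v_i(z')\ =\ 1+\langle z-\bar z,\psi_t(C_w)(z'-\bar z)\rangle .
\]
Lemma \ref{finite} concludes.
\end{pf}

\begin{pf}[Proof of Proposition \ref{kernel}]
Fix a dense sequence in $\Sigma$, and let $\Psi_j(x)$ be the first point nearest to $\Psi(x)$ among its first $j$ terms. Then $\Psi_j\to\Psi$ almost everywhere and, by dominated convergence, in $\LL^2(\mu;\ell^2)$. So the mean $\bar z_j$ of $\Psi_j$ tends to $0$, its covariance $C_j$ tends to $C$ in operator norm, and $\mathrm{tr}(C_j)\to\Theta$.

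By the min-max principle, the $i$-th eigenvalue $c_{j,i}$ of $C_j$ tends to $1/\lambda_i$, read as $0$ if $\lambda_i$ does not exist. Since the traces converge, Scheff\'e's lemma gives $\sum_i|c_{j,i}-1/\lambda_i|\to0$. Thus $\sum_ic_{j,i}\xi_i\to S$ in $\LL^1$. As $S$ has no atom, the distribution functions converge at $t$.

By polynomial approximation, $\psi_t(C_j)\to\psi_t(C)$ in operator norm. Apply Lemma \ref{subset} to the law of $\Psi_j$, with $z=\Psi_j(x)$ and $z'=\Psi_j(y)$, and let $j\to\infty$. For almost every $(x,y)$ we get
\[
1+\langle\Psi(x),\psi_t(C)\Psi(y)\rangle\ \geq\ \PP[S\leq t].
\]
The scalar product equals $\sum_ne^{-\lambda_nt}\phi_n(x)\phi_n(y)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{trace}]
The left-hand side in Proposition \ref{kernel} is the kernel of $P_t$ on $\LL^2(\mu)$. So $P_tf\geq\PP[S\leq t]\mu[f]$ a.e.\ for non-negative $f\in\LL^2(\mu)$, and for all $f\geq0$ by monotone convergence. Lemma \ref{doeblin} gives (U).

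If $\nu P_\epsilon=f\mu$, reversibility yields $\nu P_{t+\epsilon}=(P_tf)\mu$, so $\alpha_\nu(t+\epsilon)\geq\PP[S\leq t]$. Let $\epsilon\to0$, using Lemma \ref{easy}, and apply Theorem \ref{laws}.
\end{pf}

We turn to the line, and recall some classical facts \cite{IM,CF}. The diffusion is reversible, stochastically monotone and satisfies (AC), and $\mu$ has full support. The functions of finite energy are absolutely continuous with respect to $s$, with $\cE(f)=\int(df/ds)^2ds$. The hitting times $T_y$ of points satisfy
\begin{equation}\label{hit}
\EE_x[T_y]=\int_x^yF\,ds\quad\text{if }x<y,\qquad\EE_x[T_y]=\int_y^x(1-F)\,ds\quad\text{if }x>y .
\end{equation}

\begin{pf}[Proof of Corollary \ref{line}]
Assume $I_*<+\infty$. For $f$ of finite energy,
\[
f(x)-\mu[f]\ =\ \int\big(F(z)-\un_{\{x\leq z\}}\big)\frac{df}{ds}(z)\,ds(z).
\]
The squared norm of this kernel in $\LL^2(\mu\otimes ds)$ is $I_*$. So the centered functions of finite energy, normed by $\sqrt\cE$, embed into $\LL^2(\mu)$ by a Hilbert-Schmidt map of squared norm at most $I_*$. Hence the spectrum is discrete, $\Theta\leq I_*$, and Theorem \ref{trace} applies.

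Let $\tau$ be a sharp time from $x$, and let $y>x$. The strong Markov property gives $\EE_x[T_y]\leq\EE_x[\tau]+\EE_\mu[T_y]$. By \eqref{hit},
\[
\EE_\mu[T_y]\ =\ \int_{-\infty}^yF^2\,ds+\int_y^{+\infty}(1-F)^2\,ds .
\]
Therefore
\[
\EE_x[\tau]\ \geq\ \int_x^yF(1-F)\,ds-\int_{-\infty}^xF^2\,ds-\int_y^{+\infty}(1-F)^2\,ds,
\]
and the right-hand side tends to $I_*$ as $x\to-\infty$ and $y\to+\infty$. Write $\bar\fs(t):=\sup_x\fs(P_t(x,\cdot),\mu)$. Theorem \ref{trace} gives $\bar\fs(t)\leq\PP[S>t]$, so
\[
I_*\ \leq\ \int_0^{+\infty}\bar\fs(t)\,dt\ \leq\ \int_0^{+\infty}\PP[S>t]\,dt\ =\ \Theta\ \leq\ I_* .
\]
Thus $\bar\fs(t)=\PP[S>t]$ for a.e.\ $t$. The left side is monotone and the right side is continuous, so equality holds for all $t>0$.

Now assume $I_*=+\infty$, say $\int_0^{+\infty}(1-F)\,ds=+\infty$. Let $\nu$ be supported in $(-\infty,R]$, and put $B:=[R,R+1]$. For $t>0$ and $y>R+1$, monotonicity and reversibility give
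\begin{align*}
\mu(B)\,\nu P_t([y,+\infty))&\ \leq\ \int_BP_t(x,[y,+\infty))\,\mu(dx)\\
&\ =\ \int_{[y,+\infty)}P_t(z,B)\,\mu(dz)\ \leq\ \mu([y,+\infty))\,\PP_y[T_{R+1}\leq t].
\end{align*}
The last probability is non-increasing in $y$. If its limit $c$ were positive, the Markov property would give $\EE_y[T_{R+1}]\leq t/c$ for all $y>R+1$, contradicting \eqref{hit}. So the limit is $0$, and $\alpha_\nu(t)=0$.
\end{pf}

\section{On the Ornstein-Uhlenbeck process}

When (U) fails, some spread-out initial laws may still admit strong stationary times. We illustrate this for $L=\partial^2-x\partial$ on $\RR$, whose invariant law is the standard Gaussian $\gamma$. Miclo \cite[Section 5]{Mi} showed that laws supported in a half-line admit none.

\begin{pro}
If $\nu$ admits a strong stationary time, then
\begin{equation}\label{mgf}
\forall\ z\in\RR,\qquad\int e^{zx}\,\nu(dx)\ \geq\ e^{z^2/2}.
\end{equation}
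Conversely, \eqref{mgf} is sufficient if $\nu=f\gamma$ with $f$ bounded, or if $\nu\geq f\gamma$ with $f\geq0$ and $\liminf_{|x|\to\infty}f(x)\geq1$.
\end{pro}
\begin{pf}
Let $g_v$ be the centered Gaussian density of variance $v$. For $0<v\leq1$, put
\[
w_v(z)\ :=\ \int\frac{g_v(z-x)}{g_1(x)}\,\nu(dx).
\]
By Mehler's formula and reversibility, the density of $\nu P_t$ with respect to $\gamma$ is $y\mapsto w_v(e^{-t}y)$, where $v=1-e^{-2t}$. For $v<1$ the function $w_v$ is continuous, so $\alpha_\nu(t)=\inf w_v$. Condition \eqref{mgf} says that $w_1\geq1$. Since $w_1=w_v*g_{1-v}$, we have $\inf w_1\geq\inf w_v$, and necessity follows from \eqref{iff}.

Assume \eqref{mgf}. In the first case, $\|w_v-w_1\|_\infty\leq\|f\|_\infty\int|g_v-g_1|$, which tends to $0$ as $v\to1$. In the second case, let $v_n\to1$, and let $z_n$ converge to some $z\in[-\infty,+\infty]$. If $z$ is finite, Fatou's lemma gives $\liminf w_{v_n}(z_n)\geq w_1(z)\geq1$. Otherwise, Fatou's lemma applied to $w_{v_n}(z_n)\geq\int g_{v_n}(u)f(z_n+u)\,du$ gives the same bound. In both cases $\inf w_v\to1$, and \eqref{iff} concludes.
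\end{pf}

\begin{rem}
Miclo and Patie \cite{MP} asked whether any initial law of this process can be slightly modified so that a strong stationary time exists. In the total variation sense the answer is yes. If $\eta$ is the Cauchy law, then $(1-\epsilon)\nu+\epsilon\eta$ satisfies \eqref{mgf} and the second condition of the proposition, for every $\nu$ and every $\epsilon\in(0,1)$.
\end{rem}

\end{document}
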